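\documentclass[11pt]{article}
\usepackage[a4paper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\field}{\mathbb{F}}
\newcommand{\sss}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\title{Harmonic Conjugates, Quaternions, and the Smallest\\ Non-Linear Folded Linear Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bamiloshin, Ben-Efraim, Farr\`as, and Padr\'o proved that $P_3$ and $L'_8$ are the smallest
folded linear matroids that are not linear. We give a short proof. Like the original one, it
starts from Mayhew and Royle's list of non-linear matroids, which leaves five candidates.
Three of them are excluded at once by writing one vector in four ways. The other two are
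represented by $4\times4$ matrices over the quaternion group, which are verified by hand and
work in every odd characteristic.

\noindent
\textbf{Key words.}
Matroid representation, Folded linear matroid, Sparse paving matroid, Quaternion group.
\end{abstract}

\section{Introduction}

Definitions are collected in Section~\ref{sec:prelim}. Background on matroids can be found in
Oxley's book~\cite{Oxl92}.

\subsection{Matroid Representation}

A folded linear (or multilinear) representation of a matroid assigns to each point a subspace
of a fixed dimension instead of a single vector. Such representations correspond to ideal
linear secret sharing schemes. They exist for some non-linear matroids, for instance the
non-Pappus matroid on nine points~\cite{SiAs98}.

Mayhew and Royle~\cite{MaRo08} listed the non-linear matroids on eight points. Only five of
them, called $P_1$, $P'_2$, $P''_2$, $P_3$, and $L'_8$, satisfy Ingleton inequality.
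Bamiloshin, Ben-Efraim, Farr\`as, and Padr\'o~\cite[Theorem~4.1]{BBFP20} proved that the last
two are folded linear and the first three are not. Their proof uses three lemmas to bring a
representation to a block normal form. It then derives matrix equations by block Gaussian
elimination, one circuit-hyperplane at a time. For $P_1$, $P'_2$, and $P''_2$ these equations
lead to contradictions. For $P_3$ and $L'_8$ they lead to $8\times16$ matrices over $GF(5)$ and
$GF(25)$, whose verification is omitted in the first case and left to a computer in the second.

Later, Bamiloshin, Farr\`as, and Padr\'o~\cite{BFP23} found by computer that $P_1$, $P'_2$, and
$P''_2$ fail the common information property, which excludes them again. They also showed by
hand that $P_1$ and $P'_2$ fail the related generalized Euclidean property, by adding three
points and locating a V\'amos configuration.

\subsection{Incidence Theorems}

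The matroids $P_3$ and $L'_8$ violate two theorems about eight points and eight planes over a
field, due to Glynn~\cite{Gly10} and to M\"obius, respectively. Fomin and
Pylyavskyy~\cite[Theorems~5.5 and~5.10]{FoPy23} derive both theorems from tilings of the
torus, and Izosimov~\cite{Izo26} explains why theorems of this kind typically fail over
skew-fields. Skew-field representations of the two matroids are known;
see~\cite{Ing71,Lin86} for $P_3$ and~\cite[Example~35]{BCD18} for both. Quaternionic ones
appear, without verification, in~\cite{BBFP20}. The quaternion group has also been used to
build other folded linear matroids~\cite{Ben16,PeZw13}.

\subsection{Our Results}

We reprove the theorem of~\cite{BBFP20}, which is Theorem~\ref{thm:main} below, in two steps.

Lemma~\ref{lem:harmonic} excludes $P_1$, $P'_2$, and $P''_2$ by one argument that uses no
coordinates and no matrices. It is a vector version of the classical fact that a harmonic
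conjugate does not depend on the quadrangle used to construct it.

Proposition~\ref{prop:rep} represents $P_3$ and $L'_8$. The use of quaternions comes from the
works above. The simplification comes from choosing a basis that meets every
circuit-hyperplane in two points, as in the statement of Glynn's theorem in~\cite{FoPy23}.
All entries can then be taken in $\{1,i,j,k\}$, and most of the verification amounts to
looking for repeated entries in a small table. The representations are valid in every odd
characteristic, in particular over $GF(3)$.

No result of~\cite{BBFP20} is used. As in that paper, we rely on Ingleton inequality and on
the classification of small linear matroids, which for eight points was obtained by computer.
Everything else is proved here by hand.

\section{Preliminaries}
\label{sec:prelim}

Unions and small sets are written by juxtaposition, so $0347$ stands for $\{0,3,4,7\}$.

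Let $M=(Q,r)$ be a matroid, $\field$ a field, and $\ell$ a positive integer. An
\emph{$\ell$-folded $\field$-linear representation} of $M$ is a family $(V_x)_{x\in Q}$ of
subspaces of an $\field$-vector space such that $V_X=\sum_{x\in X}V_x$ has dimension
$\ell\,r(X)$ for all $X\subseteq Q$. The matroid is \emph{folded linear} if it has such a
representation for some $\field$ and $\ell$, and \emph{linear} if it has one with $\ell=1$.
Counting dimensions shows that $V_y\subseteq V_X$ if $r(Xy)=r(X)$, and that $V_y\cap V_X=0$
otherwise.

A matroid of rank $4$ is \emph{sparse paving} if all its $3$-sets are independent and all its
dependent $4$-sets are hyperplanes. These $4$-sets are its \emph{circuit-hyperplanes}. They
determine the matroid, and no two of them share three points. Every set with fewer than four
points lies in a basis, and every set with more than four contains one.

Ingleton~\cite{Ing71} proved that, for every family of finite-dimensional subspaces, the
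function $f(X)=\dim V_X$ satisfies
\[
f(W)+f(X)+f(WXY)+f(WXZ)+f(YZ)\le f(WX)+f(WY)+f(WZ)+f(XY)+f(XZ).
\]
This inequality is homogeneous, so it holds for the rank function of every folded linear
matroid.

\section{Matroids on at Most 8 Points}

\subsection{Non-Linear Matroids}

Put $Q=\{0,1,\ldots,7\}$. We consider five sparse paving matroids of rank $4$ on $Q$, with the
following circuit-hyperplanes.
\begin{center}
\begin{tabular}{ll}
\toprule
$P_3$ & $0127,\ 0136,\ 0235,\ 1234,\ 0456,\ 1457,\ 2467$\\
$P'_2$ & those of $P_3$, and $1256$\\
$P''_2$ & those of $P_3$, and $0347$\\
$P_1$ & those of $P_3$, and both $0347$ and $1256$\\
$L'_8$ & $0246,\ 1357,\ 0156,\ 2347,\ 0127,\ 3456,\ 1236$\\
\bottomrule
\end{tabular}
\end{center}

\begin{proposition}[{\cite[Section~6.4]{Oxl92} and~\cite{MaRo08}}]
\label{prop:list}
All matroids with at most seven points are linear. The non-linear matroids on eight points
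fall into $44$ isomorphism classes. In $39$ of them Ingleton inequality fails, and the other
five are those of $P_1$, $P'_2$, $P''_2$, $P_3$, and $L'_8$.
\end{proposition}

\subsection{Folded Linear Matroids}

\begin{theorem}[\cite{BBFP20}]
\label{thm:main}
Up to isomorphism, $P_3$ and $L'_8$ are the only matroids on at most eight points that are
folded linear but not linear. In particular, they are the smallest such matroids.
\end{theorem}

The proof needs one lemma for non-existence and one construction.

\begin{lemma}
\label{lem:harmonic}
Let $M$ be a folded linear sparse paving matroid of rank $4$ on $Q$ in which
\[
0347,\quad 0127,\quad 0136,\quad 0235,\quad 1234,\quad 0456,\quad 1457
\]
are circuit-hyperplanes. Then $2467$ is dependent if and only if $3567$ is dependent.
\end{lemma}

\begin{proof}
Take a representation $(V_x)_{x\in Q}$. Since $0347$ is a hyperplane,
$V_Q=V_{0347}\oplus V_y$ for each $y\in1256$. Fix a nonzero coset of $V_{0347}$ in $V_Q$, and
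let $v_y$ be its unique element in $V_y$. For distinct $a,b\in0347$ and distinct
$y,z\in1256$,
\begin{equation}
\label{eq:test}
abyz\text{ is dependent}\iff v_y-v_z\in V_{ab}.
\end{equation}
Indeed, if $abyz$ is dependent, then $V_z\subseteq V_{ab}+V_y$. So $v_z$ is congruent modulo
$V_{ab}$ to an element of $V_y$, which lies in the fixed coset and hence equals $v_y$.
Conversely, if $v_y-v_z\in V_{ab}$, then $V_z\cap V_{aby}$ contains $v_z\ne0$.

By~\eqref{eq:test} for $0127$ and $1234$, there are vectors $v_a\in V_a$, for $a\in0347$, with
\[
v_1-v_2=v_0+v_7=v_3+v_4.
\]
These identities allow us to write $w=v_5-v_6-v_0+v_4$ in four ways. On the right we
use~\eqref{eq:test} for $0456$, $0136$, $0235$, and $1457$.
\begin{align*}
w&=(v_5-v_6)-v_0+v_4 &&\in V_{04},\\
w&=(v_1-v_6)+(v_5-v_2)-v_0-v_3 &&\in V_{03},\\
w&=(v_2-v_6)+(v_5-v_1)+v_4+v_7 &&\equiv v_2-v_6 \pmod{V_{47}},\\
w&=(v_5-v_6)-v_3+v_7 &&\equiv v_5-v_6 \pmod{V_{37}}.
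\end{align*}
The first two lines give $w\in V_{04}\cap V_{03}=V_0$. Since
$V_0\cap V_{47}=V_0\cap V_{37}=0$, the last two lines and~\eqref{eq:test} show that each of
$2467$ and $3567$ is dependent exactly when $w=0$.
\end{proof}

\begin{proposition}
\label{prop:rep}
Both $P_3$ and $L'_8$ have $2$-folded linear representations over every field $\field$ of odd
characteristic.
\end{proposition}

\begin{proof}
Choose $\alpha,\beta$ in the prime field with $\alpha^2+\beta^2=-1$; in $GF(3)$ take
$\alpha=\beta=1$. The matrices
\[
i=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
j=\begin{pmatrix}\alpha&\beta\\\beta&-\alpha\end{pmatrix},\qquad k=ij
\]
satisfy $i^2=j^2=-1$ and $ji=-k$, so they generate the quaternion group
$G=\{\pm1,\pm i,\pm j,\pm k\}$. The difference of two distinct elements of $G$ is invertible,
because $(g-1)(g+1)=-2$ for $g\ne\pm1$.

Let $A$ be the matrix with entries in $G$ given by
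\[
\begin{array}{c|cccc}
 &1&2&5&6\\\hline
0&1&1&i&k\\
3&1&j&i&i\\
4&1&j&j&1\\
7&1&1&1&1
\end{array}
\quad\text{for }P_3,
\qquad\qquad
\begin{array}{c|cccc}
 &2&5&6&7\\\hline
0&1&j&1&j\\
1&1&k&i&j\\
3&1&i&i&1\\
4&1&1&1&1
\end{array}
\quad\text{for }L'_8.
\]
Let $B$ and $C$ be its sets of row and column labels. Label the columns of $(I\,|\,A)$ by $B$
and $C$, and let $V_x\subseteq\field^8$ be the span of the two scalar columns that make up
column $x$. For a $4$-set $X$, let $A_X$ be the square submatrix of $A$ with rows $B\sss X$
and columns $C\cap X$. Then
\[
\dim V_X=2\,|B\cap X|+\operatorname{rank}_\field A_X .
\]
It suffices to prove that $\dim V_X$ is $6$ for circuit-hyperplanes and $8$ for bases, because
every set of another size lies in a basis or contains one. We go through the possible sizes
of $A_X$. Sizes $0$ and $1$ are clear.

\emph{Size $2$.} Let $a,b$ be the rows and $y,z$ the columns. Scaling the columns on the right
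turns $A_X$ into $\left(\begin{smallmatrix}g_y&g_z\\1&1\end{smallmatrix}\right)$, where
$g_y=A_{ay}A_{by}^{-1}\in G$. Thus $\dim V_X=6$ if $g_y=g_z$, and $A_X$ is invertible
otherwise. The table lists all these quotients, together with the sets $X=(B\sss ab)\,yz$ for
which $g_y=g_z$.
\[
\begin{array}{ccl@{\qquad\qquad}ccl}
\toprule
\multicolumn{3}{c}{P_3}&\multicolumn{3}{c}{L'_8}\\
ab&(g_1,g_2,g_5,g_6)&X&ab&(g_2,g_5,g_6,g_7)&X\\
\midrule
03&(1,-j,1,-j)&1457,\ 2467&01&(1,-i,-i,1)&2347,\ 3456\\
04&(1,-j,-k,k)&           &03&(1,k,-i,j)&\\
07&(1,1,i,k)&1234         &04&(1,j,1,j)&1236,\ 1357\\
34&(1,1,-k,i)&0127        &13&(1,-j,1,j)&0246\\
37&(1,j,i,i)&0456         &14&(1,k,i,j)&\\
47&(1,j,j,1)&0136,\ 0235  &34&(1,i,i,1)&0127,\ 0156\\
\bottomrule
\end{array}
\]
In both cases we obtain exactly the seven circuit-hyperplanes. It remains to show that all
larger submatrices are invertible.

\emph{Size $3$.} Here $A_X$ omits one row $b$ and one column $c$. In both matroids, the
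circuit-hyperplanes through a point of $B$ have no other point in common. So some
circuit-hyperplane $H$ contains $b$ but not $c$, and $A_H$ is a submatrix of $A_X$. Move it to
the top left corner and scale the columns to get
\[
\begin{pmatrix}1&1&1\\p&p&q\\s&t&u\end{pmatrix}
\]
with entries in $G$. If $p=q$ or $s=t$, the previous case would give a circuit-hyperplane
sharing exactly three points with $H$, which is impossible. Subtracting the first column from
the other two, and swapping those two, leaves a triangular matrix with invertible diagonal
entries $1$, $q-p$, and $t-s$.

\emph{Size $4$.} Suppose that $A\xi=0$, where $\xi=(\xi_y)_{y\in C}$ and $\xi_y\in\field^2$.
For $P_3$, rows $4$ and $7$ give $\xi_5=-\xi_2$ and $\xi_6=-\xi_1$. Rows $0$ and $3$,
multiplied on the left by $1+k$ and $1+i$ respectively, then read
\[
2\xi_1+(1-i-j+k)\xi_2=0,\qquad 2\xi_1+(1-i+j+k)\xi_2=0.
\]
Hence $2j\xi_2=0$ and $\xi=0$. For $L'_8$, rows $0$, $3$, and $4$ give
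$\xi_2=\xi_5=-\xi_6=-\xi_7$. Row $1$ then reads $(1-i)(1-j)\xi_2=0$, so again $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:list} and Ingleton inequality, only $P_1$, $P'_2$, $P''_2$, $P_3$,
and $L'_8$ have to be considered, and none of them is linear. The last two are folded linear
by Proposition~\ref{prop:rep}.

The matroids $P_1$ and $P''_2$ have the seven circuit-hyperplanes of
Lemma~\ref{lem:harmonic}, with $2467$ dependent and $3567$ a basis. So they are not folded
linear. The permutation $(0\,1)(2\,3)(4\,5)(6\,7)$ exchanges
\[
0127\leftrightarrow0136,\quad 0235\leftrightarrow1234,\quad 0456\leftrightarrow1457,\quad
2467\leftrightarrow3567,\quad 1256\leftrightarrow0347.
\]
It takes $P'_2$ to a matroid that has those seven circuit-hyperplanes, with $3567$ dependent
and $2467$ a basis. So $P'_2$ is not folded linear either.
\end{proof}

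\subsection{Skew-Field Representable Matroids}

The same arguments give a second result of~\cite{BBFP20}, whose proof is only sketched there.

\begin{corollary}
Among matroids with at most eight points, those representable over some skew-field are
exactly the folded linear ones.
\end{corollary}

\begin{proof}
Ingleton inequality and the proof of Lemma~\ref{lem:harmonic} remain valid for vector spaces
over skew-fields. So $P_3$ and $L'_8$ are the only non-linear candidates. If $i,j,k$ are read
as real quaternions, the proof of Proposition~\ref{prop:rep}, with all dimensions halved,
shows that the columns of $(I\,|\,A)$ represent these two matroids in the right vector space
$\mathbb{H}^4$.
\end{proof}

\end{document}
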